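\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\BI}{\mathcal{B}^{S}_{I}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{Optimal Secure Distributed Storage with Exact Repair against a Node Wiretapper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(n,k,d)$ distributed storage systems with exact repair in which a Type-I adversary reads the contents of any $l$ nodes. No linearity is assumed. Our main result is that, for all $k$ and $l$, the secrecy capacity is attained by a cascade code at each of its $k$ operating points, provided $d-k+1\ge 4k^3(1+\ln k)^2$. At the point of mode $\mu$ it equals $(k-l)\alpha-\binom{k}{\mu+1}+\binom{l}{\mu+1}$. Between these points we determine the loss from $(k-l)\alpha$ up to a factor $1+O(1/d)$, for fixed $k$. For all values of $(n,k,d)$ we also determine the two segments of the tradeoff next to the minimum storage point, and exactly where the secure cut-set bound can be met with exact repair. The main converse builds a chain of auxiliary random variables. Each captures information that one node sends to many others, and copying it to the remaining helpers forces a much larger amount of such information at the next step.
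\end{abstract}

\section{Introduction}
An $(n,k,d)$ distributed storage system (DSS) keeps $\alpha$ units of data on each of $n$ nodes. Any $k$ nodes recover the file, and a lost node is rebuilt by downloading $\beta$ units from each of $d$ others. Dimakis \emph{et al.} \cite{Dimakis} found the tradeoff between $\alpha$ and $\beta$ when the rebuilt node may differ from the lost one. Exact repair is strictly more costly \cite{ShahInt,Tian433}. The best known exact-repair codes are the cascade codes of Elyasi and Mohajer \cite{Cascade} and the codes with the same parameters in \cite{Moulin}. Their optimality among all codes was recently proved for $k=d$ \cite{Tian26} and for $k=4$ \cite{Kfour}. Linear codes are treated in \cite{Linear}. None of these results involves secrecy.

Pawar \emph{et al.} \cite{Pawar} introduced a wiretapper who observes $l<k$ nodes, and bounded the secure file size by
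\begin{equation}\label{cutset}
\sum_{i=l}^{k-1}\min(\alpha,(d-i)\beta).
\end{equation}
Tandon \emph{et al.} \cite{Tandon} distinguished an adversary who reads stored contents (Type-I) from one who reads repair data (Type-II). They settled both problems for $n\le4$ and asked for the general case. Later converses mostly concern Type-II \cite{Shao,Ye}. For Type-I, the bound (\ref{cutset}) is met at the minimum bandwidth (MBR) and minimum storage (MSR) points \cite{ShahSec,Rawat}, and this settles $l=k-1$. Elmahdy \emph{et al.} \cite{Elmahdy} secured determinant codes, which have $k=d$. They left open both a secure version of cascade codes and optimality among all codes.

For $l\ge2$ the Type-I problem does not reduce to the one without secrecy. The designer wants $k$ nodes to have large entropy and $l$ nodes to have small entropy. Dependence among a few nodes is therefore cheap, and a converse cannot charge all dependence at one price. As an example, take $k=5$, $l=3$, large $d$, and the cascade point of mode $2$. The bound (\ref{cutset}) allows $2\alpha-6$ secure symbols. We show that the capacity is $2\alpha-9$.

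Our contributions are as follows.
\begin{enumerate}
\item For all $k$ and $l$, and $d$ beyond an explicit polynomial threshold in $k$, every cascade code can be made secure at a rate that no code, linear or not, exceeds.
\item Along the whole tradeoff, these codes have the least possible loss from $(k-l)\alpha$ up to a factor $1+O(1/d)$.
\item For all $(n,k,d)$, we find the two segments next to the MSR point, and all $(\alpha,\beta)$ at which (\ref{cutset}) is achievable.
\end{enumerate}
This is not the full solution. The exact shape of the other segments, and their endpoints for small $d$, remain open. We prove nothing new about Type-II.

Several tools come from earlier work. We use Duursma's ordered repair bound \cite{Duursma}, and conditional copies \cite{ZY}, which Tian \cite{Tian26} applied to exact repair. The gain of a factor $d-k+1$ per step resembles the subspace intersection argument for MSR codes in \cite{TWB}. The sequence of maximizers in Lemma~\ref{sweep} is an entropic analogue of the principal partition of a submodular function \cite{Fujishige}. The proof of Theorem~\ref{T3}(b) is in the spirit of \cite{ShahInt}.

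Section~\ref{model} gives the model and Section~\ref{results} the theorems. Section~\ref{intuition} proves the simplest converse and explains the general one. Section~\ref{ach} treats achievability, and Section~\ref{conc} concludes. The remaining proofs are in the Appendix.

\section{System Model}\label{model}
Let $k\le d<n$. The file $F$ and the node contents $W_1,\dots,W_n$ are finite random variables, and the encoder may use random keys. We require $H(W_i)\le\alpha$, and $H(F|W_K)=0$ for every set $K$ of $k$ nodes. For each node $j$ and each set of $d$ helpers, helper $i$ sends a function $S_{ij}$ of $W_i$ with $H(S_{ij})\le\beta$. These $d$ messages determine $W_j$. They may depend on the helper set.

\subsection{Adversarial Model}
Type-I security requires $I(F;W_L)=0$ for every set $L$ of $l$ nodes. The secrecy capacity $\BI(\alpha,\beta)$ is the supremum of $H(F)/N$ over all $N>0$ and all secure codes with budgets $(N\alpha,N\beta)$. By space sharing it is concave. The theorems assume $1\le l\le k-2$.

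\subsection{Notation for the Converse Proofs}
Keep only nodes $1,\dots,d+1$. Take one independent copy of the code for each permutation of these nodes. This scales all quantities equally, so we may assume that the law of $(W_i,S_{ij})$ is invariant under permutations of the nodes. Write $[i]=\{1,\dots,i\}$, $S_{L\to j}=(S_{ij})_{i\in L}$, and
\[
r=d-k+1,\qquad P=[d+1]\setminus[k],\qquad a=H(W_1),\qquad \theta=a-r\beta .
\]
Thus $|P|=r$. For $i\le k$ put
\[
\theta_i=I(W_i;W_{[i-1]}),\qquad t_i=I(W_1;S_{[i]\setminus\{1\}\to1}),\qquad T_l=\sum_{i=l+1}^k\theta_i .
\]
We have $t_i\le\theta_i$ by symmetry, and $t_k\ge\theta$ by repair. Security and reconstruction give
\begin{equation}\label{basic}
H(F)\le H(W_{[k]}|W_{[l]})=(k-l)a-T_l .
\end{equation}

An \emph{auxiliary} is any finite random variable jointly distributed with the code. Maxima over auxiliaries below are attained, by the usual cardinality bound. Define
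\begin{equation}\label{fdef}
f_t(q)=\max_Z\ \sum_{j=2}^{q+1}I(S_{1j};Z)-t\,I(W_1;Z).
\end{equation}
This is nonnegative and nondecreasing in $q$, and $f_0(q)\le q\beta$. Roughly, it is positive when node $1$ sends the same information to more than $t$ of $q$ given nodes.

To \emph{copy $Z$ to $P$} means the following. For each $p\in P$, generate $Z_p$ from $W_p$ as $Z$ is generated from $W_1$, independently of everything else. The labeling is chosen so that $S_{pj}$ plays the role of $S_{1,j+1}$.

\section{Main Results}\label{results}
For $\mu=1,\dots,k$, and over any sufficiently large field, there is a linear exact-repair $(n,k,d)$ code, the cascade code of mode $\mu$ \cite[Theorem 1]{Cascade}, with parameters
\[
\alpha_\mu=\sum_{j=0}^\mu(d-k)^{\mu-j}\binom kj,\qquad
\beta_\mu=\sum_{j=1}^\mu(d-k)^{\mu-j}\binom{k-1}{j-1},\qquad
F_\mu=k\alpha_\mu-\binom k{\mu+1}.
\]
Mode $1$ is the MBR point and mode $k$ is the MSR point. The generating function of $\beta_\mu$ is $x(1+x)^{k-1}/(1+x-rx)$, and that of $\alpha_\mu$ is $(1+x)/x$ times this. Hence
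\begin{equation}\label{ident}
\alpha_\mu-r\beta_\mu=\binom{k-1}{\mu},\qquad
\beta_\mu=\sum_{s=0}^{\mu-1}r^s\binom{k-2-s}{\mu-1-s}\quad(\text{the latter for }\mu<k).
\end{equation}
Define the loss $\LL_\mu=\binom k{\mu+1}-\binom l{\mu+1}$.

\begin{Theo}\label{T1}
If $d-k+1\ge4k^3(1+\ln k)^2$, then for every $n>d$ and every $\mu=1,\dots,k$,
\[
\BI(\alpha_\mu,\beta_\mu)=(k-l)\alpha_\mu-\binom k{\mu+1}+\binom l{\mu+1}.
\]
\end{Theo}
The converse is proved in Sections~\ref{Atail}--\ref{Afinish}. One code of each mode, with a precoder depending on $l$, is optimal for all $l$.

\begin{Theo}\label{T2}
There is a constant $C_k$, depending only on $k$, with the following property. Let $d$ be as in Theorem~\ref{T1}, let $1\le\mu\le k-2$, and let $(\alpha,\beta)=y(\alpha_\mu,\beta_\mu)+x(\alpha_{\mu+1},\beta_{\mu+1})$ with $x,y\ge0$. Then, with $\LL=y\LL_\mu+x\LL_{\mu+1}$,
\[
(1-C_k/d)\,\LL\ \le\ (k-l)\alpha-\BI(\alpha,\beta)\ \le\ \LL .
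\]
\end{Theo}
The proof is in Section~\ref{AT2}. The values of $(\alpha,\beta)$ not covered here are settled by the next theorem, which has no condition on $d$. Put $Q_0=\sum_{q=1}^{k-1}r^{q-1}$ and $Q_1=\sum_{q=1}^{k-1}q\,r^{q-1}$.

\begin{Theo}\label{T3}
Let $(n,k,d)$ be arbitrary, $\alpha,\beta>0$, and $u=\alpha-r\beta$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{last}
\BI(\alpha,\beta)\le(k-l)\alpha-\max\Big\{0,\ u,\ u+\frac{Q_0u-\beta}{Q_1}\Big\},
\end{equation}
with equality whenever $\alpha/\beta\le\alpha_{k-2}/\beta_{k-2}$.
\item[(b)] $\BI(\alpha,\beta)$ equals the cut-set bound (\ref{cutset}) if and only if $Q_0u\le\beta$ or $\alpha\ge d\beta$.
\end{enumerate}
\end{Theo}
Part (a) is proved in Sections~\ref{intuition} and \ref{ach}, and part (b) in Section~\ref{AT3}. For $(4,3,3)$ and $l=1$, the last term of (\ref{last}) gives the bound $(\alpha+6\beta)/3$ of \cite{Tandon}. For $(5,4,4)$ and $l=2$ it gives $\BI(6,3)=8$, whereas (\ref{cutset}) is $9$.

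\section{Proof of Theorem~\ref{T3}(a) and Intuition behind the Converse Proofs}\label{intuition}
Write $\phi(q)=f_{q-1}(q)$. Equivalently, $\phi(q)$ is the maximum of $I(W_1;Z)-\sum_{j=2}^{q+1}I(W_1;Z|S_{1j})$. We claim that
\begin{equation}\label{pure}
\phi(q)\ge\theta-q(\theta_k+\theta_{k-1}-\theta)+r\,\phi(q+1),\qquad 1\le q\le k-1 .
\end{equation}
Copy an optimal auxiliary for $\phi(q+1)$ to $P$. Put $z=I(W_p;Z_p)$ and $\delta_j=I(W_p;Z_p|S_{pj})$, so that $\phi(q+1)=z-\sum_{j=1}^{q+1}\delta_j$. Let $O=W_{[k]\setminus\{1\}}$ and $Z'=(O,Z_P)$. Repair of node $1$ gives
\begin{equation}\label{p1}
I(W_1;Z')\ge a-\sum_{p\in P}H(S_{p1}|Z_p)\ge\theta+r(z-\delta_1).
\end{equation}
For $2\le j\le q+1$, repair of node $j$ gives
\[
H(S_{1j},S_{P\to j}|O)=H(S_{1j},S_{P\to j}|W_{[k]\setminus\{1,j\}})-(a-\theta_{k-1})\le H(S_{1j})+\theta_{k-1}-\theta .
\]
Since $H(W_1|O)=a-\theta_k$, it follows that $I(W_1;O,S_{P\to j}|S_{1j})\le\theta_k+\theta_{k-1}-\theta$. The copies are conditionally independent, so $I(W_1;Z_P|O,S_{P\to j},S_{1j})\le r\delta_j$. Therefore
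\begin{equation}\label{p2}
I(W_1;Z'|S_{1j})\le\theta_k+\theta_{k-1}-\theta+r\delta_j .
\end{equation}
Subtracting (\ref{p2}) from (\ref{p1}) for all $j$ proves (\ref{pure}).

Now iterate, using $\phi(k)\ge0$, $\phi(1)\le\beta$ and $\theta_k+\theta_{k-1}\le T_l$. This yields $\beta\ge Q_0\theta-Q_1(T_l-\theta)$. Also $T_l\ge\max(0,\theta)$. By (\ref{basic}), $H(F)$ is at most the right side of (\ref{last}) with $a$ in place of $\alpha$. Each term in the maximum has slope at most $2\le k-l$ in $a$, so we may replace $a$ by $\alpha$. This proves (\ref{last}).

The mechanism is that information which each helper sends to many nodes reappears in a repaired node, $r$ times larger and sent to one node fewer. After enough steps it must fit into a single message of size $\beta$.

Near the MSR point this information goes to almost all of the $k$ nodes, which makes the proof short. At mode $\mu$, different pieces go to different sets of about $\mu$ nodes. The pieces form $\mu$ \emph{generations}, corresponding to the terms of $\beta_\mu$ in (\ref{ident}), and a tight bound must count each generation once. This requires using up the dependence among the nodes that produced one generation before starting the next. Conditioning on a copy does not do so for a nonlinear code, so we condition on a sequence of maximizers (Lemma~\ref{sweep}). A second chain shows that information sent to more than $\mu$ nodes costs much more bandwidth. Lemma~\ref{tail} connects both chains to $T_l$, without charging for dependence among the wiretapped nodes.

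\section{Achievability Proofs}\label{ach}
Take the product of the $n!$ permuted copies of the cascade code of mode $\mu$. All quantities below are divided by $n!$. With a uniform input, every set of $l$ nodes then has the same entropy.

\begin{Lem}\label{rank}
Suppose $\mu\ge l$, or $d$ is as in Theorem~\ref{T1}. Then $H(W_{[l]})\le l\alpha_\mu-\binom l{\mu+1}$.
\end{Lem}
This is trivial for $\mu\ge l$. The other case is proved in Section~\ref{Afinish}, and uses only the parameters of the code.

We now apply coset coding \cite{OW}. Each set of $l$ nodes observes a subspace of linear functionals of the input, of dimension $H(W_{[l]})$. Over a large enough extension field, some subspace of dimension $F_\mu-H(W_{[l]})$ meets each of these finitely many subspaces trivially. Let the values of its basis be the file, and let the rest of the input be uniform keys. The file is then independent of any $l$ nodes, and its size is at least $(k-l)\alpha_\mu-\LL_\mu$. With space sharing, this gives achievability in Theorems~\ref{T1} and \ref{T2}.

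For Theorem~\ref{T3}(a), use the modes $k$, $k-1$, $k-2$, which are all at least $l$. They have $u=0,1,k-1$ and losses $0,1,k$. Moreover $\beta_{k-1}=Q_0$ and $\beta_{k-2}=(k-1)Q_0-Q_1$. So space sharing meets (\ref{last}) for $r\le\alpha/\beta\le\alpha_{k-2}/\beta_{k-2}$. For $\alpha<r\beta$, use mode $k$ with spare bandwidth. In particular, Theorem~\ref{T1} holds for $\mu\ge k-1$.

\section{Conclusion}\label{conc}
For every $k$ and $l$ and all sufficiently large $d$, precoded cascade codes achieve the Type-I secrecy capacity at each of their operating points, and nonlinear codes gain nothing there. Between these points the loss is known up to a factor tending to one. For all $d$, we determined the two segments next to the MSR point and the set where the cut-set bound is tight. It remains to remove the condition on $d$ and to decide whether space sharing is exactly optimal on the other segments.

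\section{Appendix}
In Sections~\ref{Atail}--\ref{AT2}, fix $1\le\mu\le k-2$. We allow $l=0$, which is needed for Lemma~\ref{rank}.

\subsection{An Identity for $T_l$}\label{Atail}
Let $g=\mu+1$ and $l'=\max(l,\mu)$. For $l'<i\le k+1$ define
\[
\Pi_i=\prod_{j=l'+1}^{i-1}\Big(1-\frac gj\Big),\qquad c_i=\frac{1-\Pi_i}{g}.
\]
The $c_i$ are nondecreasing and $c_{l'+1}=0$. Put
\[
w=kc_{k+1}=\LL_\mu\Big/\binom{k-1}{\mu},\qquad N_i=i\,t_i-(i-1)t_{i-1}-g\theta_i .
\]

\begin{Lem}\label{tail}
We have
\begin{align}
T_l\ \ge\ T_{l'}&=w\,t_k-\sum_{i=l'+1}^kc_iN_i+\sum_{i=l'+1}^k\Pi_i(\theta_i-t_i),\label{tailid}\\
N_i&\le f_\mu(i-1)-(\theta_i-t_i).\label{Nf}
\end{align}
\end{Lem}
\begin{IEEEproof}
The identity is summation by parts, using $i(c_{i+1}-c_i)=\Pi_i$ and $gc_i=1-\Pi_i$. Next, by symmetry, for $j<i$,
\begin{equation}\label{dt}
t_i-t_{i-1}=I(W_j;S_{ij}|S_{[i-1]\setminus\{j\}\to j})\le I(S_{ij};W_j,S_{[i-1]\setminus\{j\}\to j})\le I(S_{ij};W_{[i-1]}).
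\end{equation}
Sum over $j<i$, and apply (\ref{fdef}) at node $i$ with $Z=W_{[i-1]}$. This gives $(i-1)(t_i-t_{i-1})-\mu\theta_i\le f_\mu(i-1)$, which is (\ref{Nf}).
\end{IEEEproof}

From now on write
\[
f=f_\mu(k-1),\qquad \nu=f-N_k\ge0,\qquad \Lambda=\beta_\mu\Big/\binom{k-1}{\mu}.
\]
The next two subsections prove the following.

\begin{Prop}\label{key}
If $r\ge4k^3(1+\ln k)^2$, there is a number $c>1$, depending only on $(k,r,\mu)$, such that every symmetric code satisfies
\[
\beta/\Lambda-\theta\ \ge\ c\,\big((k-\mu)f-\nu\big).
\]
\end{Prop}

\subsection{Using Up the Dependence among a Set of Nodes}\label{Asweep}
A \emph{refinement} of an auxiliary $Y$ is an auxiliary of the form $(Y,X)$. The inequalities in Lemmas~\ref{sweep} and \ref{gen} hold up to an additive error that can be made arbitrarily small. We apply them a bounded number of times, and we omit this error.

Let $A\subseteq[k]$ have $q\ge2$ nodes, and let $Y$ be an auxiliary. In this subsection $g$ is any number in $[1,q]$, and $0\le h\le g-1$. For a refinement $Y'$ of $Y$ define
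\[
x=\frac1q\sum_{i\in A}I(W_i;Y'|Y),\qquad
\xi=\frac1q\sum_{i\ne j\in A}I(S_{ij};Y'|Y)-(g-1)x,\qquad
\rho(Y')=\frac1q\Big[\sum_{i\in A}H(W_i|Y')-H(W_A|Y')\Big].
\]

\begin{Lem}\label{sweep}
(a) If $v\le\frac1q\sum_{j\in A}I(W_j;S_{A\setminus\{j\}\to j}|Y)$, then some refinement satisfies
\[
\xi+h(x-v)\ge g\big(v-g\rho(Y)\big)+\frac{h^2}4\rho(Y').
\]
(b) If $A=[k]$, $Y$ is constant, $g=\mu+1$ and $h>0$, then some refinement satisfies
\[
\xi+h(x-\theta)\ge f-2\nu,\qquad h\rho(Y')\le\nu .
\]
\end{Lem}

\begin{IEEEproof}
\emph{The sequence of maximizers.} Put $S_{jj}=W_j$. For $L\subseteq A$ let $U_j^L=(S_{ij})_{i\in L}$ and
\[
\Phi_L(\gamma,Y)=\gamma H(W_L|Y)-\sum_{j\in A}H(U_j^L|Y).
\]
Take a grid $q=\gamma_0>\gamma_1>\dots>\gamma_N=g-h$ that contains $g=\gamma_\tau$ and $g-h/2$. Its steps $\epsilon_t=\gamma_t-\gamma_{t+1}$ are at most $\epsilon$. Let $Y_0=Y$, and let $Y_{t+1}$ maximize $\Phi_A(\gamma_{t+1},\cdot)$ among the refinements of $Y_t$. Then for every $L$ and every auxiliary $X$,
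\begin{equation}\label{noex}
\sum_{j\in A}I(U_j^L;X|Y_t)\le\gamma_t\,I(W_L;X|Y_t).
\end{equation}
For $t=0$ this holds because $\gamma_0=q$. For $t>0$, generate $X'$ from $(W_L,Y_t)$ with the conditional law of $X$. Then $I(W_A;X'|Y_t)=I(W_L;X|Y_t)$ and $I(U_j^A;X'|Y_t)\ge I(U_j^L;X|Y_t)$. So (\ref{noex}) follows from the maximality of $Y_t$.

Let $x_t,\xi_t$ be the values of $x,\xi$ for $Y_t$, and write $dx_t=x_{t+1}-x_t$. Define
\[
\delta_t=\frac1q\sum_{i\in A}\big[\Phi_{\{i\}}(\gamma_t,Y_t)-\Phi_{\{i\}}(\gamma_t,Y_{t+1})\big].
\]
By (\ref{noex}) and the definitions,
\begin{equation}\label{delta}
0\le\delta_t\le(\gamma_t-1)dx_t,\qquad \xi_{t+1}-\xi_t=(\gamma_t-g)dx_t-\delta_t .
\end{equation}

For a partition of $A$ into blocks $L$, consider
\[
\sum_LH(W_L|Y_t)-H(W_A|Y_t)\qquad\text{and}\qquad\sum_{j\in A}\Big[\sum_LH(U_j^L|Y_t)-H(U_j^A|Y_t)\Big].
\]
For (a), let $R_t$ and $D_t$ be $1/q$ times these quantities for the partition into single nodes. For (b), let them be the averages over $i$ for the partitions $\{i\},A\setminus\{i\}$. In both cases
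\begin{align}
\Delta_t:=\gamma_tR_t-D_t&\ge0,\label{F1}\\
\gamma_t(R_t-R_{t+1})-(D_t-D_{t+1})&\ge\delta_t-\epsilon\,I(W_A;Y_{t+1}|Y_t).\label{F2}
\end{align}
To get (\ref{F1}), order the blocks, expand by the chain rule, and apply (\ref{noex}) to each block with $X$ the contents of the earlier blocks.

To get (\ref{F2}), note that for a single partition, $\gamma$ times the first quantity minus the second is $\sum_L\Phi_L-\Phi_A$. Keep $\gamma=\gamma_t$ and pass from $Y_t$ to $Y_{t+1}$. No $\Phi_L$ increases, by (\ref{noex}), and the single-node blocks contribute $\delta_t$. Also $\Phi_A$ decreases by at most $\epsilon I(W_A;Y_{t+1}|Y_t)$, since it does not decrease at $\gamma_{t+1}$.

The error terms in (\ref{F2}) sum to at most $\epsilon H(W_A)$, and we drop them from here on. Summing (\ref{F2}) over $t\ge\tau$ and using $\Delta_N\ge0$ gives
\begin{equation}\label{F3}
\Delta_\tau\ge\sum_{t=\tau}^{N-1}(\delta_t+\epsilon_tR_{t+1}).
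\end{equation}

\emph{Part (a).} Here $R_t=\rho(Y_t)$, and
\[
D_t\ge\frac1q\sum_jI(W_j;S_{A\setminus\{j\}\to j}|Y_t)\ge v-x_t .
\]
Write $D_t=v-x_t+\eta_t$ with $\eta_t\ge0$. Multiply (\ref{F2}) by $g^2/\gamma_t$ and sum over $t<\tau$. These weights increase with $t$ and are at most $g$, so
\[
g^2(R_0-R_\tau)\ge\sum_{t<\tau}\frac{g^2}{\gamma_t}(dx_t+\delta_t)-g\eta_\tau .
\]
We also have
\[
\frac{g^2}{\gamma_t}(dx_t+\delta_t)+(\gamma_t-g)dx_t-\delta_t\ge g\,dx_t .
\]
Indeed, this is affine in $\delta_t$, and at the two ends of the range (\ref{delta}) it reduces to $(\gamma_t-g)^2\ge0$ and $(g-1)^2\ge0$. Hence $g^2(R_0-R_\tau)+\xi_\tau\ge g(x_\tau-\eta_\tau)$, that is,
\begin{equation}\label{upper}
\xi_\tau\ge g(v-gR_0)+g\Delta_\tau .
\end{equation}
For $\sigma\ge\tau$, summation by parts in (\ref{delta}) gives
\[
\xi_\sigma+h(x_\sigma-v)=\xi_\tau-\sum_{t=\tau}^{\sigma-1}\delta_t+\sum_{t=\tau}^{\sigma-1}\epsilon_t(x_{t+1}-v)+\sum_{t=\sigma}^{N-1}\epsilon_t(x_\sigma-v).
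\]
Insert (\ref{upper}), (\ref{F3}), and $x_t-v\ge-D_t\ge-\gamma_tR_t$. The right side is then at least
\[
g(v-gR_0)+\sum_{t=\tau}^{\sigma-1}\epsilon_t(g-\gamma_{t+1})R_{t+1}+\sum_{t=\sigma}^{N-1}\epsilon_t(gR_{t+1}-\gamma_\sigma R_\sigma).
\]
Choose $\sigma$ to minimize $R_\sigma$ subject to $\gamma_\sigma\le g-h/2$. All terms in the two sums are nonnegative. Those with $\gamma_t\le g-h/2$ are at least $\epsilon_t(h/2)R_\sigma$, and their $\epsilon_t$ sum to $h/2$. So $Y'=Y_\sigma$ works.

\emph{Part (b).} Here $R_t$ is the average of $I(W_i;W_{A\setminus\{i\}}|Y_t)$. Thus $R_0=\theta_k\ge\theta$ and $\rho(Y_t)\le R_t$. By (\ref{dt}), $D_0\ge t_k+(k-1)(t_k-t_{k-1})$, so $D_0-gR_0\ge N_k$.

Let $u_t=dx_t-(R_t-R_{t+1})$. This is the average of $I(W_i;Y_{t+1}|W_{A\setminus\{i\}},Y_t)$, so $u_t\ge0$. By (\ref{delta}), inequality (\ref{F2}) reads
\[
\xi_{t+1}-\xi_t+g\,dx_t-(D_t-D_{t+1})\ge\gamma_tu_t .
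\]
Sum over $t<\sigma$, using $\gamma_t\ge\gamma_\sigma$. For every $\sigma$ this gives
\begin{equation}\label{lastrow}
\xi_\sigma+(g-\gamma_\sigma)(x_\sigma-R_0)\ge D_0-gR_0+\Delta_\sigma\ge N_k+\Delta_\sigma .
\end{equation}
Since $\xi_\tau\le f$, the case $\sigma=\tau$ shows $\Delta_\tau\le\nu$. By (\ref{F3}), some $\sigma>\tau$ has $hR_\sigma\le\nu$. For this $\sigma$ we have $x_\sigma-R_0\ge-R_\sigma$, because all $u_t\ge0$. Hence (\ref{lastrow}) gives $\xi_\sigma+h(x_\sigma-R_0)\ge N_k-hR_\sigma\ge f-2\nu$. Take $Y'=Y_\sigma$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{key}}\label{Agen}
Put $q_s=k-s$, $g_s=\mu+1-s$, $A_s=[q_s]$ and $b_s=g_{s+1}/q_{s+1}$.

Call an auxiliary \emph{$A$-symmetric} if its joint law with the code is invariant, up to renaming of values, under permutations of $A$. A refinement of an $A$-symmetric auxiliary can be made $A$-symmetric: apply its construction to a uniformly random permutation of $A$, and include that permutation in it. This preserves $x$, $\xi$ and $\rho$.

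\emph{The two chains.} We construct auxiliaries $Y_0,\dots,Y_{\mu-1}$, one per generation; the names $Y_s,x_s,\xi_s$ of the preceding proof are no longer in use. Each $Y_s$ is $A_s$-symmetric and refines $Y_{s-1}$, with $Y_{-1}$ constant. For $s\ge1$, it contains $W_{[k]\setminus A_s}$ and copies $Z_{p,s-1}$ of $Y_{s-1}$ for $p\in P$.

The \emph{statistics} of a refinement $Y^*$ of $Y_{s-1}$ are
\[
x^*=I(W_1;Y^*|Y_{s-1}),\qquad y^*=I(S_{12};Y^*|Y_{s-1}),\qquad \xi^*=q_{s+1}y^*-g_{s+1}x^* .
\]
Let $x_s,y_s,\xi_s$ be those of $Y_s$, and let $\rho_s$ be $\rho(Y_s)$ on $A_s$. Put
\[
\pi_s=\sum_{j\le s}x_j-r\sum_{j<s}y_j-\theta,\qquad E_s=q_{s+1}\pi_s+g_{s+1}q_s\rho_s .
\]

\begin{Lem}\label{gen}
Let $0\le s<\mu$ and $0\le h\le g_{s+1}-1$. Let $Y^*$ be an $(A_s\setminus\{1\})$-symmetric refinement of $Y_{s-1}$. Then $Y_s$ has an $A_{s+1}$-symmetric refinement $Y'$, containing $W_{q_s}$ and copies of $Y^*$ to $P$, whose statistics satisfy
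\[
\xi'+h(x'-ry^*+\pi_s)\ge b_s(r\xi^*-E_s)+\frac{h^2}4\rho(Y').
\]
Here $\rho(Y')$ is taken on $A_{s+1}$.
\end{Lem}

\begin{IEEEproof}
Extend each $Z_{p,s-1}$ to a copy $Z_p$ of $Y^*$. That is, generate $Z_p$ from $(W_p,Z_{p,s-1})$ as $Y^*$ is generated from $(W_1,Y_{s-1})$, independently of everything else. The shift of labels maps $A_s\setminus\{1\}$ onto $A_{s+1}$, so $\tilde Y=(Y_s,W_{q_s},Z_P)$ is $A_{s+1}$-symmetric. Let $\tilde x=I(W_1;\tilde Y|Y_s)$.

For $j\in A_{s+1}$ we have $H(S_{pj}|Z_p)\le\beta-\sum_{i<s}y_i-y^*$. Since $\tilde Y$ contains $W_{[k]\setminus A_{s+1}}$, repair of node $j$ gives
\[
I(W_j;S_{A_{s+1}\setminus\{j\}\to j}|\tilde Y)\ge H(W_j|\tilde Y)-\sum_{p\in P}H(S_{pj}|Z_p)\ge ry^*-\pi_s-\tilde x=:v .
\]
Conditional independence of the copies gives $I(W_{A_s};Z_P|Y_s)\le rx^*$. Hence
\[
H(W_{A_{s+1}}|\tilde Y)\ge H(W_{A_s}|Y_s)-H(W_{q_s}|Y_s)-rx^*,
\]
and so $q_{s+1}\rho(\tilde Y)\le q_s\rho_s+rx^*-q_{s+1}\tilde x$. With $g=g_{s+1}$, the bounds on $v$ and $\rho(\tilde Y)$ combine to
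\[
g\big(v-g\rho(\tilde Y)\big)\ge b_s(r\xi^*-E_s)+g(g-1)\tilde x .
\]
Apply Lemma~\ref{sweep}(a) to $\tilde Y$ on $A_{s+1}$, obtaining $Y'$ with values $x,\xi$, and make $Y'$ symmetric. Relative to $Y_s$ we have $x'=x+\tilde x$ and $\xi'\ge\xi-(g-1)\tilde x$. The claim follows because $g(g-1)\ge g-1$.
\end{IEEEproof}

Let $0<h_s\le g_s-1$, for $s<\mu$, be chosen below. Obtain $Y_0$ from Lemma~\ref{sweep}(b) with $h=h_0$. Obtain $Y_{s+1}$ from Lemma~\ref{gen} with $Y^*=Y_s$ and $h=h_{s+1}$.

For the second chain, let $Y_0^+$ be a symmetrized maximizer for $f$, so that $\xi_0^+=f$. For $s<\mu$, obtain a refinement $Y_{s+1}^+$ of $Y_s$ from Lemma~\ref{gen} with $Y^*=Y_s^+$ and $h=0$. Since $Y_\mu^+$ refines $Y_{\mu-1}$,
\begin{equation}\label{betasum}
\beta\ge I(S_{12};Y^+_\mu)=\sum_{s<\mu}y_s+y_\mu^+,\qquad \xi_\mu^+=(k-\mu-1)y^+_\mu\ge0 .
\end{equation}

\emph{Normalization.} Let $z_0=1$ and $z_{s+1}=rb_sz_s$. By (\ref{ident}), $r\Lambda=z_1+\dots+z_\mu$. A hat on a quantity with index $s$ denotes division by $z_s$. The lemmas give
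\begin{gather}
\xi_0+h_0\pi_0\ge f-2\nu,\qquad h_0\rho_0\le\nu,\label{r0}\\
\hat\xi_{s+1}-\hat\xi_s\ge-h_{s+1}\hat\pi_{s+1}+\frac{h_{s+1}^2}4\hat\rho_{s+1}-\frac{\hat E_s}r\qquad(s\le\mu-2),\label{r1}\\
\hat\xi_\mu^+\ge f-\frac1r\sum_{s<\mu}\hat E_s .\label{r2}
\end{gather}
Define
\[
p_s=\frac{z_{s+1}+\dots+z_\mu}{r\Lambda},\qquad G_s=\sum_{j=s}^{\mu-1}\frac{p_j}{g_{j+1}},\qquad p_\mu=G_\mu=0 .
\]
With $\pi_{-1}=0$, the definitions give
\[
\frac{ry_s}{z_{s+1}}=\theta+\sum_{j\le s}\frac{\pi_j-\pi_{j-1}+\xi_j/g_{j+1}}{z_j}.
\]
Weighting by $z_{s+1}/(r\Lambda)$ and summing by parts, we get
\begin{equation}\label{ysum}
\frac1\Lambda\sum_{s<\mu}y_s=\theta+\sum_{s<\mu}\Big(p_s-\frac{p_{s+1}}{rb_s}\Big)\hat\pi_s+G_0\xi_0+\sum_{s\le\mu-2}G_{s+1}(\hat\xi_{s+1}-\hat\xi_s).
\end{equation}

\emph{Choice of constants.} Let $J=1+\ln k>2$. Since $z_s/z_{s+1}\le k/r$, for $s<\mu$ we have $1-k/r\le p_s\le1$ and $1-k/r\le G_s\le J$. Put
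\[
\lambda=(3(k-\mu)-1)G_0,\qquad \omega=\frac{(G_0+\lambda)\mu k}{r}\le\frac{3k^3J}{4r}\le\frac3{16J}.
\]
Define $h_s$ by
\begin{equation}\label{hs}
G_sh_s=p_s-\frac{p_{s+1}}{rb_s}-\frac{(G_{s+1}+\lambda)q_{s+1}}r .
\end{equation}
Then $h_s\le p_s/G_s\le g_s-1$, and $G_sh_s\ge1-2k/r-\omega>0.89$. In particular $G_sh_s^2/4\ge3/(16J)\ge\omega$.

We have $\lambda\le3kJ\le rp_{\mu-1}/k$. So by (\ref{betasum}),
\[
\frac{y_\mu^+}\Lambda=\frac{rp_{\mu-1}}{k-\mu-1}\,\hat\xi_\mu^+\ge\lambda\hat\xi_\mu^+ .
\]
Add this to (\ref{ysum}), and apply (\ref{r1}), (\ref{r2}) and the first inequality of (\ref{r0}). Every $\hat\pi_s$ cancels, by (\ref{hs}). For $s\ge1$ the coefficient of $\hat\rho_s\ge0$ is at least $G_sh_s^2/4-\omega\ge0$. The term in $\rho_0$ is at least $-\omega\rho_0\ge-\omega\nu/h_0\ge-G_0\nu$. Therefore
\[
\beta/\Lambda-\theta\ge\lambda f+G_0(f-2\nu)-G_0\nu=3G_0\big((k-\mu)f-\nu\big).
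\]
This is Proposition~\ref{key} with $c=3G_0>1$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{T1} and Lemma~\ref{rank}}\label{Afinish}
Let $m=k-l'$, so $2\le m\le k-\mu$. In (\ref{tailid}), use $t_k\ge\theta$, $N_i\le f$ and $0=c_{l'+1}\le c_i\le c_k$. This gives $T_l\ge w\theta-c_k((m-1)f-\nu)$. By Proposition~\ref{key},
\begin{equation}\label{final}
H(W_{[k]}|W_{[l]})\le(k-l)a-w\theta+\frac{c_k}c\Big(\frac\beta\Lambda-\theta\Big),\qquad\theta=a-r\beta .
\end{equation}
The right side is strictly increasing in $a$. Indeed,
\[
w=\sum_{i=l'+1}^k\frac{\binom{i-1}\mu}{\binom{k-1}\mu}\le m-\frac{(m-1)\mu}{k-1},\qquad
c_k=\frac1{k-1}\sum_{i=l'+1}^{k-1}\frac{\binom{i-1}\mu}{\binom{k-2}\mu}\le\frac{m-1}{k-1},
\]
so $k-l-w-c_k/c>0$. At $(a,\beta)=(\alpha_\mu,\beta_\mu)$ we have $\theta=\binom{k-1}\mu=\beta/\Lambda$, and the right side of (\ref{final}) is $(k-l)\alpha_\mu-\LL_\mu$. With (\ref{basic}), this proves the converse of Theorem~\ref{T1}.

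For Lemma~\ref{rank}, apply (\ref{final}) with $l=0$ to the symmetrized cascade code. Since $H(W_{[k]})=F_\mu$, equality holds. Hence $a=\alpha_\mu$, $\theta=\beta/\Lambda$ and $T_0=w\theta$.

Proposition~\ref{key} now gives $N_k\le-(k-\mu-1)f$, and so $\sum_{i=g+1}^kN_i\le-f$. On the other hand, for $l=0$ we have $c_i=1/g$ for all $i>g$. Thus (\ref{tailid}) gives $\sum_{i=g+1}^kN_i\ge0$. It follows that $f=0$ and $N_i=0$ for $g<i\le k$.

Equality in (\ref{tailid}), together with (\ref{Nf}), then forces $t_k=\theta$, $\theta_i=t_i$ for $i\ge g$, and $\theta_i=0$ for $i<g$. So $N_i=0$ reads $(i-g)\theta_i=(i-1)\theta_{i-1}$, whence $\theta_i=\binom{i-1}\mu$ for all $i\le k$. Summing over $i\le l$ gives $H(W_{[l]})=l\alpha_\mu-\binom l{\mu+1}$ for every $l$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{T2}}\label{AT2}
Constants in $O(\cdot)$ depend only on $k$. We first show that for $t\ge1$ and $q\le k$,
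\begin{equation}\label{fwd}
r\,f_t(q)\le\sum_{i=1}^qf_{t-1}(i-1)+q(t\theta_k-\theta).
\end{equation}
Copy a maximizer for $f_t(q)$ to $P$, and put $z=I(W_p;Z_p)$. For $i\le q$ let $V_i=(W_{[i-1]},W_{[k]\setminus[q]},Z_P)$. The chain rule and conditional independence of the copies give
\[
\sum_{i\le q}I(W_i;V_i)=qa-H(W_{[q]}|W_{[k]\setminus[q]},Z_P)\le q\theta_k+rz .
\]
For $j\le q$, expand the repair of node $j$ in increasing order of the helpers, as in \cite{Duursma}. For $j<i\le q$, the variable $V_i$ determines $W_j$, $V_j$ and the messages to $j$ from the nodes before $i$. Hence
\[
H(W_j|V_j)\le r\big(\beta-I(S_{pj};Z_p)\big)+\sum_{i=j+1}^qI(S_{ij};V_i).
\]
Summing over $j$ yields
\[
\sum_{i\le q}\Big[\sum_{j<i}I(S_{ij};V_i)-(t-1)I(W_i;V_i)\Big]\ge q\theta+r\sum_{j\le q}I(S_{pj};Z_p)-t(q\theta_k+rz).
\]
The $i$th bracket is at most $f_{t-1}(i-1)$, which proves (\ref{fwd}).

Suppose $\theta\ge0$. Induction on $t$, starting from $f_0(q)\le q\beta$, gives $f_t(q)\le\binom q{t+1}\beta/r^t+O(\theta_k/r)$. Put $\kappa=\sum_{i>l'}c_i\binom{i-1}{\mu+1}$, where $i\le k$. Lemma~\ref{tail} and $\theta_k\le T_l$ give
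\[
(1+O(1/r))\,T_l\ge w\theta-\kappa\beta/r^\mu .
\]
This is trivially true also for $\theta<0$. Since $w\le k-l$, we may replace $a$ by $\alpha$ in the resulting bound (\ref{basic}). Thus
\[
(k-l)\alpha-\BI(\alpha,\beta)\ge\frac{wu-\kappa\beta/r^\mu}{1+O(1/r)},\qquad u=\alpha-r\beta .
\]
The identity (\ref{tailid}) is purely algebraic. Apply it to the numbers $t_i=\theta_i=y\binom{i-1}\mu+x\binom{i-1}{\mu+1}$, for which $N_i=x\binom{i-1}{\mu+1}$ and $t_k=u$. It gives $\LL=wu-\kappa x$. By (\ref{ident}), $\beta/r^\mu=x+O((x+y)/r)$, and $x+y\le\LL$. Hence $wu-\kappa\beta/r^\mu\ge(1-O(1/r))\LL$, and the theorem follows. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{T3}(b)}\label{AT3}
For $\alpha\le(r+1)\beta$, the bound (\ref{cutset}) equals $(k-l)\alpha-\max(0,u)$. By part (a), it is attained in this range exactly when $Q_0u\le\beta$. This condition itself implies $\alpha\le(r+1)\beta$. For $\alpha\ge d\beta$, the bound is attained by the secure MBR code \cite{ShahSec}.

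Suppose now that $\alpha>(r+1)\beta$ and that the capacity equals (\ref{cutset}). We show that $\alpha\ge d\beta$. Pass to a limit of normalized entropy functions of symmetric codes. The argument uses only Shannon inequalities, so it applies to this limit.

Always $H(W_i|W_{[i-1]})\le\min(\alpha,(d-i+1)\beta)$. By (\ref{basic}), equality must hold for $i=k$ and $i=k-1$, with values $r\beta$ and $(r+1)\beta$. By symmetry, this has three consequences for any node $b$ and any set $O$ of $k-1$ other nodes.
\begin{enumerate}
\item[(i)] The $r$ messages $S_{pb}$ with $p\notin O\cup\{b\}$ have entropy $\beta$ each, and they and $W_O$ are mutually independent.
\item[(ii)] $I(W_b;W_O|S_{O\to b})=0$, since $H(W_b|S_{O\to b})\le r\beta=H(W_b|W_O)$.
\item[(iii)] For $j\in O$ and $p\notin O$, the message $S_{pj}$ is a function of $W_O$. Indeed, given $W_{O\setminus\{j\}}$, the other $r+1$ messages to $j$ have entropy at most $(r+1)\beta$, and they determine $W_j$, which has that much entropy.
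\end{enumerate}

We claim that $S_{pj}$ is a function of $W_j$ alone. Starting from (iii), it suffices to remove one node at a time. Suppose $S_{pj}$ is a function of $(W_C,W_b)$, where $j\in C$, $|C|\le k-2$, and $p,b$ are distinct nodes outside $C$.

Choose $O\supseteq C\cup\{p\}$ with $b\notin O$. By (i), the messages to $b$ from $O\setminus(C\cup\{p\})$ are jointly independent of $W_{C\cup\{p\}}$. With (ii), this gives $I(W_b;W_{C\cup\{p\}}|S_{C\cup\{p\}\to b})=0$. Therefore
\[
H(S_{pj}|W_C)=I(S_{pj};W_b|W_C)\le I(S_{pj};S_{pb}|W_C).
\]
Next choose a set $O'\supseteq C$ of $k-1$ nodes avoiding $p$ and $b$. By (iii), $W_{O'}$ determines $(S_{pj},W_C)$. By (i), it is independent of $S_{pb}$. So $H(S_{pj}|W_C)=0$, and the claim follows.

Finally, by (i), each of the $d$ messages to $j$ is independent of the other $d-1$. All of them are functions of $W_j$, so $\alpha\ge d\beta$. \hfill\IEEEQED

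\end{document}
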